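# Minimax lower bounds under network interference by deleting one set at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main lower bound of Karwa and Airoldi (2026) for linear causal estimands under interference. Their theorem bounds the minimax risk of a design by a weighted sum over disjoint sets of potential outcomes. Each set contributes its probability of being entirely missing when all estimators are allowed, and the corresponding odds when unbiasedness is required. We show that deleting one set from the estimand lowers the minimax risk by at least that set's term. The argument compares two tables and treats both estimator classes together. Repeating it gives the theorem with the same constants and hypotheses, without a hypercube prior, a posterior calculation or an orthogonal projection. The same step extends their refinement for pairs of mutually exclusive sets to any number of such sets.

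## 1. Introduction

In design-based causal inference, the potential outcomes form a fixed table, and the randomization decides which of its cells are seen. The *minimax risk* of a design is the smallest worst-case mean squared error that an estimator can achieve under it. Interference limits which cells can be seen together, and so may force this risk to be large.

Karwa and Airoldi (2026), henceforth KA, base their theory of this risk on one theorem. Take disjoint sets $B_1,\dots,B_m$ of cells. Let $c_b$ be a signed sum of the estimand's coefficients on $B_b$, and let $\rho_P(B_b)$ be the probability that the design $P$ reveals no cell of $B_b$. For outcomes in $[-1,1]$, their Theorem 4.1.2 bounds the minimax risks over all estimators and over unbiased estimators by

$$
R_{\rm all}\ge\sum_b c_b^2\,\rho_P(B_b),
\qquad
R_{\rm unb}\ge\sum_b c_b^2\,\frac{\rho_P(B_b)}{1-\rho_P(B_b)}. \tag{1}
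$$

Their general lower bounds for restricted and unrestricted classes of designs follow from (1).

The content of the theorem is that the terms add, even though the estimator may be nonlinear and the missingness events may be arbitrarily dependent. KA prove this by randomizing all $m$ sets at once and analyzing the joint law of the table and the data. We work with one set at a time.

**Overview of the results.** Given an estimator, overwrite the outcomes in a set $B$ with a sign pattern, and then with its negative. The mean of the two resulting estimates is an estimator of the estimand with $B$ deleted. Their half-difference vanishes whenever $B$ is missing, which makes the worst-case risk of the new estimator smaller by at least the term of $B$ in (1). This is Lemma 4.1. Deleting $B_1,\dots,B_m$ in turn proves (1), because the remaining risk is nonnegative (Theorem 4.2). The whole argument is in Appendix A.1 and uses only the identity

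$$
\tfrac12\{(x+y)^2+(x-y)^2\}=x^2+y^2 \tag{2}
$$

and one application of the Cauchy–Schwarz inequality.

Section 2 reviews earlier proofs, and Section 3 fixes notation. Section 4 states the bounds and two further consequences of the method. Section 5 discusses its scope, and the appendix gives the proofs.

## 2. Related work

The exposure-mapping framework is that of Aronow and Samii (2017). Kandiros, Harshaw and Sävje (2026) obtain minimax lower bounds under neighborhood interference from mixtures of tables, following Le Cam (1973). In survey sampling, the odds of non-inclusion appear in the bound of Godambe and Joshi (1965) on the variance of an unbiased estimator, averaged over independent outcomes. Aronow and Lopatto (2026, Theorem 1) prove the minimax form of that bound for bounded outcomes, using a uniform prior on a hypercube and Bessel's inequality.

The ingredients of our proof are classical. Comparing two parameter values that can give the same data is Le Cam's two-point idea, which KA use for a single set in their Lemma 4.1.1. Splitting a function into its mean and half-difference along one coordinate is a standard induction device for functions on the hypercube (O'Donnell, 2014). Induction on the size of a finite population was used by Ramakrishnan (1973) to simplify the proof that the Horvitz–Thompson estimator is admissible among unbiased estimators. Our contribution is to apply the splitting to the estimator itself, which gives a recursion between the minimax risks of two estimands. We have not seen this recursion stated elsewhere.

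**Comparison with Karwa and Airoldi.** The proof of (1) in KA places independent random signs on the $m$ sets and relies on three lemmas (their Lemmas B.1.1–B.1.3):

- a bound on minimax risk by expected posterior variance;
- Bessel's inequality;
- formulas for the posterior means, variances and covariances of the signs.

The first bound in (1) comes from the posterior variance of the estimand. The second needs a separate argument, parallel to that of Aronow and Lopatto. It constructs $m$ orthogonal statistics, computes their norms and their inner products with the estimator, projects, and subtracts the prior second moment of the estimand. One could instead deduce the second bound from the sampling results above by treating each set as a unit, but this moves the work into the citation.

The proof below uses none of the three lemmas. Every expectation is over the design alone, nothing is conditioned on, and no step involves more than one set. The two estimator classes differ only in how one term of one inequality is bounded. The conclusion is also stronger, since it retains the minimax risk of the part of the estimand that has not been deleted.

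## 3. Potential outcomes, observed data, and minimax risks

Let $\mathcal Z_0\subseteq\{0,1\}^n$ be the set of feasible assignments. A *design* is a law $P$ on $\mathcal Z_0$, and $Z\sim P$. Unit $i$ has a correctly specified exposure mapping $f_i$ with finite range $\mathcal D_i$, and a potential outcome for each exposure. The set of cells, and the set revealed by an assignment $z$, are

$$
K=\{(i,e):1\le i\le n,\ e\in\mathcal D_i\},
\qquad
O(z)=\{(i,f_i(z)):1\le i\le n\}.
$$

A *table* is a vector $Y\in[-1,1]^K$. Coefficients $a\in\mathbb R^K$ define the estimand $\tau_a(Y)=\sum_k a_kY_k$.

An *estimator* $T$ is a measurable real function of the data $(Z,Y_{O(Z)})$. We write

$$
T[Y]=T(Z,Y_{O(Z)})
$$

for the random variable it produces at the table $Y$. Expectations are over $Z$ and are therefore finite sums. The estimator is *unbiased* for $\tau_a$ if $\mathbb E\,T[Y]=\tau_a(Y)$ for every table.

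**Definition 3.1 (Minimax risks).** The worst-case risk of $T$ for $\tau_a$ is

$$
r_a(T)=\sup_{Y\in[-1,1]^K}\mathbb E\bigl(T[Y]-\tau_a(Y)\bigr)^2.
$$

Its infimum over all estimators is $R_{\rm all}(P;a)$. Its infimum over estimators unbiased for $\tau_a$ is $R_{\rm unb}(P;a)$, which is $+\infty$ if there are none.

**Definition 3.2 (Joint missingness).** A set $B\subseteq K$ is *missing* when $O(Z)\cap B=\varnothing$. The probability of this event is $\rho_P(B)$.

Fix any signs $s\in\{-1,1\}^K$. For $B\subseteq K$, put

$$
c(B)=\sum_{k\in B}a_ks_k .
$$

To *delete* $B$ is to replace $a$ by the vector $a^{-B}$ that is zero on $B$ and equals $a$ elsewhere.

## 4. Minimax lower bounds from deleting potential outcomes

We first treat a fixed design, then pass to classes of designs, and finally consider sets that cannot be observed together.

### 4.1 Lower bounds for a given design

**Lemma 4.1 (Deleting one set).** *Let $B\subseteq K$, $c=c(B)$ and $\rho=\rho_P(B)$.*

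*(i) Over all estimators,*
$$
R_{\rm all}(P;a)\ge R_{\rm all}(P;a^{-B})+c^2\rho .
$$

*(ii) If $\rho<1$, then*
$$
R_{\rm unb}(P;a)\ge R_{\rm unb}(P;a^{-B})+c^2\frac{\rho}{1-\rho}.
$$
*If $\rho=1$ and $c\ne0$, then $\tau_a$ has no unbiased estimator.*

The first term on each right-hand side is again a minimax risk under the same design, so the lemma can be applied to it. Doing so repeatedly gives the theorem of KA.

**Theorem 4.2 (Disjoint sets; KA, Theorem 4.1.2).** *Let $P$ be any design, let $B_1,\dots,B_m\subseteq K$ be pairwise disjoint, and put $c_b=c(B_b)$. Then*

$$
R_{\rm all}(P;a)\ge\sum_{b=1}^m c_b^2\,\rho_P(B_b),
\qquad
R_{\rm unb}(P;a)\ge\sum_{b:\,c_b\ne0}c_b^2\,\frac{\rho_P(B_b)}{1-\rho_P(B_b)} .
$$

*If some set has $c_b\neq0$ and $\rho_P(B_b)=1$, then $\tau_a$ has no unbiased estimator, and both sides of the second inequality are $+\infty$.*

Appendix A.1 proves both statements. Since the sets are disjoint, the vector $s$ allows an arbitrary choice of signs on each set, as in KA.

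### 4.2 Lower bounds over classes of designs

Theorem 4.2 holds for every design and every choice of sets and signs. For a restricted class of designs, one may therefore maximize over sets and signs for each design, and then take the infimum over the class.

When all designs are allowed, the bounds can be expressed through the feasible samples alone. For weights $u_1,\dots,u_m\ge0$, let

$$
\nu(u)=\max_{z\in\mathcal Z_0}\ \sum_{b:\,O(z)\cap B_b\ne\varnothing}u_b .
$$

**Corollary 4.3 (Bounds for every design; KA, Theorem B.6.1).** *In the setting of Theorem 4.2, for every $u\ge0$ with $\nu(u)>0$,*

$$
\inf_P R_{\rm all}(P;a)\ge\sum_b c_b^2-\nu(c_1^2,\dots,c_m^2),
\qquad
\inf_P R_{\rm unb}(P;a)\ge\frac{\bigl(\sum_b|c_b|\sqrt{u_b}\bigr)^2}{\nu(u)}-\sum_b c_b^2 .
$$

The deduction is due to KA and is recalled in Appendix A.2.

### 4.3 Lower bounds from mutually exclusive sets

Call disjoint sets $A_1,\dots,A_\ell\subseteq K$ *mutually exclusive* if, with probability one, $O(Z)$ meets at most one of them. The cells of a single unit are an example. The union of such sets can be deleted in one step.

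**Proposition 4.4 (Deleting mutually exclusive sets).** *Let $A_1,\dots,A_\ell$ be mutually exclusive with union $B$, and suppose $q_j=1-\rho_P(A_j)>0$ for every $j$. Then*

$$
R_{\rm unb}(P;a)\ge R_{\rm unb}(P;a^{-B})+\sum_{j=1}^{\ell}\frac{c(A_j)^2}{q_j}-c(B)^2 .
$$

The case $\ell=2$, applied repeatedly, gives Proposition B.2.3 of KA and its extension to several pairs. Allowing any $\ell$ gives an exact minimax result for estimands with any number of arms.

Let $K_i$ be the set of cells of unit $i$ with nonzero coefficient, and let $\pi_k=P\{k\in O(Z)\}$.

**Corollary 4.5 (Pairwise independent exposures).** *If $\pi_k>0$ whenever $a_k\ne0$, then*

$$
R_{\rm unb}(P;a)\ge\sum_{i:\,K_i\neq\varnothing}v_i,
\qquad
v_i=\sum_{k\in K_i}\frac{a_k^2}{\pi_k}-\min_{s\in\{-1,1\}^{K_i}}\Bigl(\sum_{k\in K_i}a_ks_k\Bigr)^2 .
$$

*If the exposures $f_i(Z)$ of the units with $K_i\ne\varnothing$ are pairwise independent, then equality holds and the Horvitz–Thompson estimator attains it.*

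Appendix A.3 contains both proofs. With one relevant cell per unit, the corollary is a result of Aronow and Lopatto (2026). For the average treatment effect without interference, $v_i=1/\{n^2p_i(1-p_i)\}$, where $p_i=P(Z_i=1)$. Independent fair coins are then optimal, and we recover the unbiased minimax risk $4/n$ in Theorem 6.1.1 of KA.

## 5. Discussion

The deletion argument uses three features of the problem. The law of the assignment does not depend on the table, the outcome class is closed under overwriting cells by signs, and the loss is quadratic. The interference structure enters only through the probabilities $\rho_P(B)$. Dependence among the missingness events plays no role, because each step involves only one of them.

The second feature marks a limit of the method. Outcome classes defined by a moment constraint, such as those of Kandiros, Harshaw and Sävje (2026), are not closed under overwriting, so our proof of Lemma 4.1 does not apply to them. In applications, one must still choose suitable sets and construct matching designs. For those steps we refer to KA.

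## Appendix A. Supporting results for Section 4

### A.1 Proof of the main lower bound

*Proof of Lemma 4.1.* Recall that $c=c(B)$ and $\rho=\rho_P(B)$, and write $a'=a^{-B}$. For a table $Y$, let $Y^{\pm}$ be the tables equal to $\pm s$ on $B$ and to $Y$ elsewhere. Given an estimator $T$, put

$$
S[Y]=\frac{T[Y^+]+T[Y^-]}2,
\qquad
D[Y]=\frac{T[Y^+]-T[Y^-]}2 .
$$

The overwriting can be carried out on the observed cells, so $S$ is an estimator. When $B$ is missing, $Y^+$ and $Y^-$ give the same data, so $D[Y]=0$.

Since $\tau_a(Y^\pm)=\tau_{a'}(Y)\pm c$, the errors of $T$ at the two tables are

$$
T[Y^\pm]-\tau_a(Y^\pm)=\bigl(S[Y]-\tau_{a'}(Y)\bigr)\pm\bigl(D[Y]-c\bigr).
$$

Both have mean square at most $r_a(T)$. By (2), for every $Y$,

$$
r_a(T)\ \ge\ \mathbb E\bigl(S[Y]-\tau_{a'}(Y)\bigr)^2+\mathbb E\bigl(D[Y]-c\bigr)^2 . \tag{3}
$$

*Part (i).* The last term of (3) is at least $c^2\rho$, because $D[Y]=0$ when $B$ is missing. Taking the supremum over $Y$ gives

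$$
r_a(T)\ge r_{a'}(S)+c^2\rho\ge R_{\rm all}(P;a')+c^2\rho .
$$

Now take the infimum over $T$.

*Part (ii).* If $T$ is unbiased for $\tau_a$, then $S$ is unbiased for $\tau_{a'}$ and $\mathbb E\,D[Y]=c$. Since $D[Y]$ vanishes outside an event of probability $1-\rho$, Cauchy–Schwarz gives

$$
c^2\le(1-\rho)\,\mathbb E\bigl(D[Y]^2\bigr). \tag{4}
$$

This is impossible if $\rho=1$ and $c\ne0$. If $\rho<1$, the last term of (3) equals $\mathbb E(D[Y]^2)-c^2$, which by (4) is at least $c^2\rho/(1-\rho)$. As before, take the supremum over $Y$, and then the infimum over unbiased $T$. ∎

*Proof of Theorem 4.2.* The nonexistence claim is part of Lemma 4.1(ii). For the inequalities, apply the lemma successively to the sets with $c_b\ne0$. By disjointness, deleting one set leaves the coefficients on the others unchanged, so each step contributes the stated term. The minimax risk left at the end is nonnegative. ∎

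### A.2 Proof of the bounds for every design

*Proof of Corollary 4.3.* Fix $P$ and let $q_b=1-\rho_P(B_b)$. For any $u\ge0$, the sum $\sum_bu_bq_b$ is the expected total weight of the sets that $O(Z)$ meets, so it is at most $\nu(u)$. With $u_b=c_b^2$, Theorem 4.2 gives the first bound.

For the second, we may assume $q_b>0$ whenever $c_b\ne0$, since otherwise the risk is infinite. Cauchy–Schwarz and Theorem 4.2 give

$$
\Bigl(\sum_b|c_b|\sqrt{u_b}\Bigr)^2
\le\Bigl(\sum_bu_bq_b\Bigr)\sum_{b:\,c_b\ne0}\frac{c_b^2}{q_b}
\le\nu(u)\Bigl(R_{\rm unb}(P;a)+\sum_bc_b^2\Bigr).
$$

Rearrange and take the infimum over $P$. ∎

### A.3 Proofs for mutually exclusive sets

*Proof of Proposition 4.4.* Let $T$ be unbiased for $\tau_a$, and keep the notation of Appendix A.1. Let $Y^{(j)}$ be $Y^+$ with its entries on $A_j$ negated, and put

$$
D_j=\frac{T[Y^+]-T[Y^{(j)}]}2 .
$$

Then $D_j$ has mean $c(A_j)$ and vanishes when $A_j$ is missing. As in (4), $\mathbb E(D_j^2)\ge c(A_j)^2/q_j$.

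If $O(Z)$ meets $A_j$, it almost surely misses $B\setminus A_j$. In that case $Y^{(j)}$ and $Y^-$ give the same data, so $D_j=D[Y]$, while $D_h=0$ for $h\ne j$. If $B$ is missing, all these variables are zero. Hence $D[Y]^2=\sum_jD_j^2$ almost surely, and

$$
\mathbb E\bigl(D[Y]-c(B)\bigr)^2=\sum_j\mathbb E(D_j^2)-c(B)^2\ge\sum_j\frac{c(A_j)^2}{q_j}-c(B)^2 .
$$

Substitute this into (3), and take the supremum over $Y$ and the infimum over unbiased $T$. ∎

*Proof of Corollary 4.5.* The singletons of $K_i$ are mutually exclusive. On each nonempty $K_i$, choose signs attaining the minimum in $v_i$. Deleting these sets in turn with Proposition 4.4 gives the lower bound.

The Horvitz–Thompson estimator is the unbiased estimator $\sum_iX_i$, where

$$
X_i=\sum_{k\in K_i}\frac{a_kY_k}{\pi_k}\mathbf 1\{k\in O(Z)\},
\qquad
\operatorname{Var}X_i=\sum_{k\in K_i}\frac{a_k^2Y_k^2}{\pi_k}-\Bigl(\sum_{k\in K_i}a_kY_k\Bigr)^2 .
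$$

Since $X_i$ is linear in $Y$, its variance is convex in $Y$. The maximum over $[-1,1]^{K_i}$ is therefore attained at a vertex and equals $v_i$. For fixed $Y$, the variable $X_i$ is a function of $f_i(Z)$. Under pairwise independence the variances add, so the worst-case risk is at most $\sum_iv_i$. ∎
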